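\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\wt}{\widetilde}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem*{theoremA}{Theorem A}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title[One measurement for nonlinear magnetic Schr\"odinger equations]{Measurements at One Point for Nonlinear Magnetic Schr\"odinger Equations with Unknown Linear Part}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We apply small Dirichlet data on an arbitrary open part of the boundary of a domain in $\R^n$, $n\ge3$, and record the flux at a single point elsewhere. We prove that this determines the nonlinear magnetic and electric potentials of a Schr\"odinger equation up to gauge, including their linear parts, under an open and dense condition. For real nonlinear terms it is enough that the second differential of the measurement is not smoothing. Consequently, data on two arbitrary, possibly disjoint, open sets determine every equation whose nonlinear terms are real and do not vanish to infinite order on the input set. If the linear part is known, then for $n\ge2$ every nonlinearity is determined by $n+1$ scalar measurements, and this number is optimal.
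\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^n$, $n\ge2$, be a bounded connected open set with smooth boundary and outer unit normal $\nu$, and let $D=-i\nabla$. This paper concerns the recovery of the magnetic potential $A$ and the electric potential $q$ in
\begin{equation}\label{eq}
(D+A(x,u))^2u+q(x,u)=0\quad\text{in }\Omega,\qquad u=f\quad\text{on }\p\Omega,
\end{equation}
from partial knowledge of the Dirichlet-to-Neumann (DN) map
\[
\Lambda_{A,q}f=\nu\cdot(\nabla u+iA(x,u)u)|_{\p\Omega}.
\]
The inputs $f$ are small and supported in an open set $\Gamma_1\subset\p\Omega$. The output is observed on a set $\Gamma_2$ which need not meet $\Gamma_1$.

For linear equations the subject goes back to Calder\'on \cite{Cal}. With full data, uniqueness was proved in \cite{SU} for electric potentials and in \cite{NSU} for magnetic ones. The case of an arbitrary patch $\Gamma_1=\Gamma_2$ in dimension $n\ge3$ was settled recently. Metrics and unitary connections were recovered in \cite{O1,O2}, and C\^arstea, Feizmohammadi, Krupchyk and Uhlmann \cite{CFKU} treated magnetic Schr\"odinger operators with smooth complex coefficients. For disjoint sets linear uniqueness is false in general, as Daud\'e, Kamran and Nicoleau showed \cite{DKN}.

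Higher order linearization was introduced for waves in \cite{KLU} and for elliptic equations in \cite{FO,LLLS}. Combined with the density theorem of \cite{FKSU}, it gave partial data results for semilinear equations \cite{KU1,LLLS2}. Lai and Zhou \cite{LZ} applied it to \eqref{eq}. They determine $A$ and $q$ from data on arbitrary open sets $\Gamma_1,\Gamma_2$, assuming that the linearization at zero is the Laplace equation and that $\nu\cdot A$ is known on $\Gamma_1\cap\Gamma_2$. Versions on manifolds appear in \cite{KU2,Ma}. Lin \cite{Lin} uses \cite{CFKU} to recover quasilinear equations with unknown linear part when $\Gamma_1=\Gamma_2$. The idea that a nonlinearity allows $\Gamma_2$ to shrink to a point is due, in the elliptic case, to Salo and Tzou \cite{ST}, who treat semilinear equations with known linear part. See also \cite{Kian} for quasilinear terms, and \cite{FLLZ} for a potential and a nonlinearity in a biharmonic equation.

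Here the linear part is unknown, both potentials are nonlinear, and the observation is a single number for each input.

\subsection{Problem setup and strategy}
By a \emph{pair} $(A,q)$ we mean a holomorphic map
\[
z\mapsto\Big(\sum_{l\ge0}A_l(x)z^l,\ \sum_{l\ge1}q_l(x)z^l\Big)\in W^{1,\infty}(\Omega;\C^n)\times L^\infty(\Omega;\C)
\]
on a disc about $z=0$, such that $A_0$ and $q_1$ are smooth on $\overline\Omega$ and zero is not a Dirichlet eigenvalue of $L_0=(D+A_0)^2+q_1$. We call $(A_0,q_1)$ the \emph{linear part} and the other $A_l,q_l$ the \emph{nonlinear coefficients}. A pair is \emph{smooth} if the map is holomorphic with values in $C^\infty(\overline\Omega)$. Pairs with the same coefficients are identified. A function is \emph{flat} on a set if it vanishes there to infinite order.

Fix $p>n$. For small $\delta>0$ and $f$ in
\[
\U=\{f\in C_c^\infty(\Gamma_1):\|f\|_{W^{2-1/p,p}(\p\Omega)}<\delta\},
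\]
problem \eqref{eq} has a unique small solution $u_f\in W^{2,p}(\Omega)\subset C^1(\overline\Omega)$; see Appendix \ref{app:wp}. A complex measure $\mu$ on $\p\Omega$ defines the scalar measurement
\[
F(f)=\int_{\p\Omega}\Lambda_{A,q}f\,d\mu,\qquad f\in\U .
\]
For a point mass this is the flux at one point. If $\gamma\in C^\infty(\overline\Omega)$ vanishes nowhere, then $u\mapsto\gamma^{-1}u$ transforms \eqref{eq} into the equation of the pair
\[
A^\gamma(x,z)=A(x,\gamma z)+\gamma^{-1}D\gamma,\qquad q^\gamma(x,z)=\gamma^{-1}q(x,\gamma z).
\]

The differential $F'(f)$ is a single function on $\Gamma_1$, so the linear theory does not apply to it. The differentials $F''(f)$ and $F'''(f)$, however, have singularities on $\Gamma_1$. We show that these determine the boundary Taylor series of the operator obtained by linearizing at $u_f$. That series depends on $\p_\nu u_f$, and by varying $f$ we recover the unmeasured flux on a part of $\Gamma_1$. At that point \cite{CFKU} can be applied.

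The main difficulty is caused by the nonlinear magnetic potential. One measurement sees the $n+1$ coefficients of each nonlinear term only through one linear combination, and a change of the linear part can cancel against a change of the nonlinear part. We separate the two by a lemma on functions of three frequencies with sum zero. The effect of the nonlinear part is a sum of terms with poles in one frequency each. A change of the linear part produces terms which are not of this form.

\subsection{Main results}
A tilde marks the objects belonging to a second pair $(\wt A,\wt q)$.

\begin{theorem}\label{thm:one}
Let $n\ge3$ and let $\Gamma_1\subset\p\Omega$ be nonempty and open. Let $(A,q)$ and $(\wt A,\wt q)$ be smooth pairs, and let $\mu,\wt\mu$ be nonzero complex measures supported in $\p\Omega\setminus\Gamma_1$. Assume one of the following.
\begin{enumerate}
\item[(a)] For some $l\ge1$, $\nu\cdot A_l$ does not vanish identically on $\Gamma_1$.
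\item[(b)] The nonlinear coefficients of $(A,q)$ are real near $\Gamma_1$, and for some $f\in\U$ the kernel of the bilinear form $F''(f)$ is not smooth on $\Gamma_1\times\Gamma_1$.
\end{enumerate}
Then $F(f)=\wt F(f)$ for all small $f\in C_c^\infty(\Gamma_1)$ if and only if there is a nowhere vanishing $\gamma\in C^\infty(\overline\Omega)$ such that
\[
(\wt A,\wt q)=(A^\gamma,q^\gamma),\qquad \gamma|_{\Gamma_1}=1,\qquad \wt\mu=\gamma\mu .
\]
\end{theorem}

Neither (a) nor (b) restricts the second pair or the linear parts, and the position of the receiver is recovered too. Condition (a) is open and dense, and it works for every receiver. The second half of (b) can be read off from the data. It cannot be dropped, even if the nonlinearity is nonzero on $\Gamma_1$; see Appendix \ref{app:ex}. With an open set of receivers it becomes a condition on the coefficients alone.

\begin{theorem}\label{thm:open}
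Let $n\ge3$, let $\Gamma_1,\Gamma_2\subset\p\Omega$ be arbitrary nonempty open sets, and let $(A,q)$ and $(\wt A,\wt q)$ be smooth pairs. Assume {\rm(a)}, or assume that the nonlinear coefficients of $(A,q)$ are real near $\Gamma_1$ and not all flat on $\Gamma_1$. Then $\Lambda_{A,q}f=\Lambda_{\wt A,\wt q}f$ on $\Gamma_2$ for all small $f\in C_c^\infty(\Gamma_1)$ if and only if $(\wt A,\wt q)=(A^\gamma,q^\gamma)$ for a nowhere vanishing $\gamma\in C^\infty(\overline\Omega)$ equal to $1$ on $\Gamma_1\cup\Gamma_2$.
\end{theorem}

If the nonlinear coefficients are real and analytic near $\overline\Omega$, for instance constant, the hypothesis only says that the equation is not linear. For linear equations the conclusion can fail. Our last result needs no hypothesis on the nonlinearity.

\begin{theorem}\label{thm:known}
Let $n\ge2$, let $\Gamma_1,\Gamma_2\subset\p\Omega$ be arbitrary nonempty open sets, and fix a linear part.
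\begin{enumerate}
\item[(i)] There are $n+1$ measures with densities in $C_c^\infty(\Gamma_2)$ such that any two pairs with this linear part and the same $n+1$ measurements, for all small $f\in C_c^\infty(\Gamma_1)$, are equal.
\item[(ii)] No $n$ measures on $\p\Omega$ have this property.
\end{enumerate}
\end{theorem}

With $A_0=0$ and $q_1=0$, part (i) contains \cite[Theorem 1]{LZ} and removes its hypothesis on $\nu\cdot A$.

\begin{remark}
We do not know whether Theorem \ref{thm:open} holds for every equation that is not linear. If $\Gamma_1\cap\Gamma_2\neq\emptyset$, its conclusion follows for all smooth pairs from \cite{CFKU} and Theorem \ref{thm:known}. For real nonlinear coefficients and $n\ge3$, the case left open is therefore that of disjoint sets, an unknown linear part, and a nonlinearity flat on $\Gamma_1$. Complex coefficients are discussed in Remark \ref{rem:complex}. Our proof of Theorems \ref{thm:one} and \ref{thm:open} does not cover $n=2$.
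\end{remark}

Besides elliptic regularity and unique continuation, we use the following special cases of \cite[Corollary 1.2(ii) and Theorem 1.5]{CFKU}.

\begin{theoremA}
Let $\Gamma\subset\p\Omega$ be nonempty and open. Let $L=(D+a)^2+V$ and $\wt L=(D+\wt a)^2+\wt V$ have smooth complex coefficients on $\overline\Omega$ and no zero Dirichlet eigenvalue.
\begin{enumerate}
\item[(i)] Let $n\ge3$. Suppose that $\nu\cdot(\nabla+ia)v=\nu\cdot(\nabla+i\wt a)\wt v$ on $\Gamma$ whenever $Lv=\wt L\wt v=0$ and $v|_{\p\Omega}=\wt v|_{\p\Omega}\in C_c^\infty(\Gamma)$. Then $\wt V=V$ and $\wt a=a+\gamma^{-1}D\gamma$ for a nowhere vanishing $\gamma\in C^\infty(\overline\Omega)$ with $\gamma|_\Gamma=1$.
\item[(ii)] Let $n\ge2$. The products of two solutions of $Lv=0$ with boundary values in $C_c^\infty(\Gamma)$ span a dense subspace of $L^2(\Omega)$.
\end{enumerate}
\end{theoremA}

Section \ref{sec:lin} computes the linearizations and proves Theorem \ref{thm:known}(i). Section \ref{sec:bdry} contains the boundary determination, and Section \ref{sec:proof} the proofs of Theorems \ref{thm:one} and \ref{thm:open}. Well-posedness is treated in Appendix \ref{app:wp}. The counterexamples, including Theorem \ref{thm:known}(ii), are in Appendix \ref{app:ex}.

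\section{The higher order linearization}\label{sec:lin}

Equation \eqref{eq} can be written as $-\Delta u+D\cdot[B(x,u)]+C(x,u)=0$, where
\begin{equation}\label{BC}
B=\sum_{l\ge0}\frac{l+2}{l+1}A_lz^{l+1},\qquad
C=q+zA\cdot A-\sum_{l\ge0}\frac{z^{l+1}}{l+1}D\cdot A_l .
\end{equation}
The functions $B,C$ determine $A,q$. Fix $f\in\U$, put $u=u_f$, and define
\[
N_l\varphi=D\cdot\big(\p_z^lB(x,u)\varphi\big)+\p_z^lC(x,u)\varphi,\qquad
N_l^T\varphi=-\p_z^lB(x,u)\cdot D\varphi+\p_z^lC(x,u)\varphi .
\]
Here $T$ is the transpose for the bilinear pairing. The linearized operator is
\[
L=-\Delta+N_1=(D+a)^2+V,\qquad a=\tfrac12\p_zB(x,u),\quad V=D\cdot a-a\cdot a+\p_zC(x,u),
\]
and it equals $L_0$ when $f=0$. Let $G$ be its Dirichlet inverse. A dot denotes the derivative with respect to $f$ in a direction $h\in C_c^\infty(\Gamma_1)$. Then $v=\dot u$ solves $Lv=0$ with boundary value $h$, and
\begin{equation}\label{var}
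\dot a=bv,\qquad \dot V=b\cdot Dv+cv,
\end{equation}
where $b=\frac12\p_z^2B(x,u)$ and $c=D\cdot b-2a\cdot b+\p_z^2C(x,u)$.

Since $G$ maps $L^p(\Omega)$ into $C^1(\overline\Omega)$, a measure $\mu$ defines $w\in L^{p'}(\Omega)$ by
\begin{equation}\label{w}
\int_\Omega w\varphi\,dx=\int_{\p\Omega}\p_\nu(G\varphi)\,d\mu,\qquad\varphi\in L^p(\Omega).
\end{equation}
It solves $L^Tw=0$ in $\Omega$. It also determines $\mu$, since every smooth function on $\p\Omega$ has the form $\p_\nu G\varphi$.

\subsection{The orders two and three}
Let the pair be smooth, and let $\mu\ne0$ be supported outside $\Gamma_1$. Then $w$ is smooth up to $\Gamma_1$ and vanishes there. By unique continuation, $\p_\nu w$ vanishes on no open subset of $\Gamma_1$. Green's formula gives
\begin{equation}\label{F1}
F'(f)h=-\int_{\Gamma_1}h\,\p_\nu w\,dS .
\end{equation}
Near $\Gamma_1$ we set
\[
M=N_2^T,\qquad m=Mw,\qquad g=N_3^Tw .
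\]

Let $\Sigma\Subset\Gamma_1$ be a patch with coordinates $y$. We use the directions
\begin{equation}\label{osc}
h_i=\chi_i(y)e^{iy\cdot\xi_i/\e},\qquad \chi_i\in C_c^\infty(\Sigma),\quad\xi_i\in\R^{n-1}\setminus\{0\},\quad\e\to0 .
\end{equation}
The Poisson kernel is smooth off the diagonal. Hence the corresponding solutions $v_i$ are $O(\e^\infty)$, with all derivatives, away from $\overline\Sigma$. Choose a cutoff $\theta$ which equals $1$ near $\overline\Sigma$ and vanishes near $\p\Omega\setminus\Gamma_1$. Extend $m$ and $g$ from a neighborhood of $\overline\Sigma$ to $\overline\Omega$ as $N_2^T(\theta w)$ and $N_3^T(\theta w)$, and let $\zeta_i$ solve
\[
L^T\zeta_i=-mv_i\quad\text{in }\Omega,\qquad\zeta_i|_{\p\Omega}=0 .
\]

\begin{lemma}\label{lem:forms}
Modulo $O(\e^\infty)$ we have
\begin{align}
-F''(f)[h_1,h_2]&=\int_\Omega mv_1v_2\,dx,\label{F2}\\
-F'''(f)[h_1,h_2,h_3]&=\int_\Omega\big(gv_1v_2v_3+(M\zeta_1)v_2v_3+(M\zeta_2)v_1v_3+(M\zeta_3)v_1v_2\big)\,dx.\label{F3}
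\end{align}
The derivative of $m$ in the direction $h_1$ satisfies, with all derivatives near $\overline\Sigma$,
\begin{equation}\label{mdot}
\dot m=gv_1+M\zeta_1+O(\e^\infty).
\end{equation}
If $m$ is flat on $\Gamma_1$, then $F''(f)$ has a smooth kernel.
\end{lemma}

\begin{proof}
The second and third derivatives of $u_f$ are
\[
v_{jk}=-GN_2(v_jv_k),\qquad
-G\big(N_3(v_1v_2v_3)+N_2(v_1v_{23}+v_2v_{13}+v_3v_{12})\big).
\]
Apply \eqref{w}. Replacing $w$ by $\theta w$ costs $O(\e^\infty)$, since every term contains a factor $v_i$ and all factors are polynomially bounded in $1/\e$. Integration by parts then gives \eqref{F2}. It also gives \eqref{F3}, because
\[
\int_\Omega mv_1v_{23}\,dx=\int_\Omega\zeta_1N_2(v_2v_3)\,dx=\int_\Omega(M\zeta_1)v_2v_3\,dx .
\]

Differentiating \eqref{w} yields $\int\dot w\varphi\,dx=-\int wN_2(v_1G\varphi)\,dx$. The same replacement shows that $\dot w-\zeta_1=O(\e^\infty)$ in $L^{p'}$. Near $\overline\Sigma$ this difference is annihilated by $L^T$ and has zero boundary values, so it is $O(\e^\infty)$ with all derivatives there. Now \eqref{mdot} follows from $\dot m=gv_1+M\dot w$.

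Finally, up to a smooth term, the kernel of $F''(f)$ on $\Sigma\times\Sigma$ is $-\int m(x)P(x,y)P(x,y')\,dx$, where $P$ is the Poisson kernel. Each derivative of $P$ in $y$ is bounded by a negative power of $|x-y|$. So the integral is smooth if $m$ is flat on $\Gamma_1$, and $\Sigma$ can be taken to be any relatively compact open subset of $\Gamma_1$ in this argument.
\end{proof}

\subsection{Induction steps for a known linear part}
The next proof follows \cite{LZ}: density of products reduces each order to a transport equation for the adjoint solutions.

\begin{proof}[Proof of Theorem \ref{thm:known}{\rm(i)}]
Shrink $\Gamma_1$ and $\Gamma_2$ so that they are disjoint, and linearize at $f=0$. For a measure with smooth density $\beta$, the function $w$ is the smooth solution of $L_0^Tw=0$ with boundary value $-\beta$.

\medskip\noindent\textbf{Step 1: Choice of the measures.}
Let $\beta$ range over the smooth functions supported in a fixed closed ball in $\Gamma_2$. At each $x\in\Omega$ the vectors $(w(x),\nabla w(x))$ fill $\C^{n+1}$. Otherwise a nonzero distribution $\varphi$ of order at most one, supported at $x$, annihilates every $w$. Then $G\varphi$ has zero Cauchy data on an open set, so it is supported at $x$. This is impossible, since $L_0$ raises the order of such a distribution by two. The same argument applies to solutions of $L_0v=0$ with data in $\Gamma_1$.

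For an $(n+1)$-tuple of densities put $W(x)=\det(w_i(x),\nabla w_i(x))_{0\le i\le n}$. For $\eta>0$, the tuples with $|\{W=0\}|<\eta$ form an open set. This set is also dense. Indeed, given a compact subset of $\Omega$, any tuple lies in a finite dimensional space of tuples on which $W(x)$ is a nonzero polynomial for each $x$ in that subset. By Fubini's theorem, almost every tuple in the space has $W\neq0$ almost everywhere on the subset. Baire's theorem now gives a tuple with $W\ne0$ almost everywhere in $\Omega$.

\medskip\noindent\textbf{Step 2: Induction.}
Let $l\ge2$, and suppose that the $z$-derivatives of $(B,C)$ and $(\wt B,\wt C)$ at $z=0$ agree below order $l$. Let $(B^*,C^*)$ be the difference at order $l$. The derivatives of $u_f$ and $\wt u_f$ at $f=0$ then agree below order $l$, and at order $l$ they differ by $-G(N_l-\wt N_l)(v_1\cdots v_l)$. Use \eqref{w} and integrate by parts. There is no boundary term, since $\Gamma_1\cap\Gamma_2=\emptyset$. We obtain
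\[
\int_\Omega(-B^*\cdot Dw_i+C^*w_i)\,v_1\cdots v_l\,dx=0,\qquad 0\le i\le n .
\]
Apply Theorem A(ii) to $v_1v_2$. By Step 1 the remaining factors can be chosen nonzero near any given point. Hence $-B^*\cdot Dw_i+C^*w_i=0$ almost everywhere for all $i$. Since $W\ne0$ almost everywhere, $B^*=0$ and $C^*=0$.
\end{proof}

\section{Boundary determination}\label{sec:bdry}

In this section $n\ge3$, both pairs are smooth, and $F=\wt F$ on $\U$.

\subsection{Boundary layer expansions}
Near $\Sigma$ we use boundary normal coordinates $(y,t)$, where $t=\operatorname{dist}(x,\p\Omega)$. We write $\lambda=|\xi|$ for the length of a covector in the boundary metric, and $a^\perp=a\cdot\nabla t$.

Fix $f\in\U$. Let $\gamma_0$ be a nowhere vanishing smooth function equal to $\exp(-i\int_0^ta^\perp)$ near $\p\Omega$. Replace $L,v,w,\zeta,m,g,M$ by
\[
\gamma_0^{-1}L\gamma_0,\quad\gamma_0^{-1}v,\quad\gamma_0w,\quad\gamma_0\zeta,\quad\gamma_0^2m,\quad\gamma_0^3g,\quad\gamma_0^2M\gamma_0^{-1}.
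\]
This preserves \eqref{F2}, \eqref{F3} and the relation $m=Mw$, and it multiplies $gv+M\zeta$ by $\gamma_0^2$. We do the same for the second pair and call the result the \emph{normal gauge}. In it $a^\perp=0$ and
\[
L=-\p_t^2+\varrho\,\p_t+Q ,
\]
where $Q$ is a tangential operator. The function $\varrho$ and the principal symbol of $Q$ depend only on $\Omega$. The operators $L^T$ and $\wt L$ have the same form.

A \emph{symbol} is a formal sum of terms $t^jP(y,\xi)$. Here $P$ is a polynomial in $\xi,\lambda,\lambda^{-1}$ with smooth coefficients, homogeneous in $\xi$ of some degree $-\ell$. Such a term has \emph{order} $-\ell$ and \emph{weight} $j+\ell$, and we give $\p_t$ the weight $-1$. Symbols are composed by the usual pseudodifferential rule in $y$, and functions are identified with their Taylor series in $t$. We write $X_{[d]}$ for the part of $X$ of weight $d$. The least $d$ with $X_{[d]}\neq0$ is the weight of $X$, and this part is its \emph{leading part}. Let $\mathcal A$ be the class of symbols of order at most zero.

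For data \eqref{osc}, the functions $v$ and $\zeta$ have asymptotic expansions
\begin{equation}\label{layer}
e^{iy\cdot\xi/\e}e^{-\lambda T}\sum_{j\ge0}\e^jU_j(y,T),\qquad T=t/\e,
\end{equation}
with $U_j$ polynomial in $T$, and with $U_0=\chi$ in the case of $v$. Indeed, the equations prescribe $(-\p_T^2+2\lambda\p_T)U_j$ and $U_j(y,0)$ recursively, and each step has a unique polynomial solution. Elliptic estimates show that the truncated sums approximate the true solutions to any order. Symbols act on series \eqref{layer}: to leading order, a term $t^jP$ of weight $d$ multiplies by $\e^dT^jP(y,\xi)$.

Let $X_1,X_2,X_3\in\mathcal A$ have weights $d_1,d_2,d_3$. If $\xi_1+\xi_2+\xi_3=0$, the formal series $\int\prod_i(X_iv_i)\,dx$ therefore begins with
\begin{equation}\label{lead}
\e^{1+d_1+d_2+d_3}\int_\Sigma\chi_1\chi_2\chi_3\int_0^\infty\prod_{i=1}^3(X_i)_{[d_i]}(y,t,\xi_i)\,e^{-(\lambda_1+\lambda_2+\lambda_3)t}\,dt\,dS .
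\end{equation}
In the same way, if $m=m_jt^j+O(t^{j+1})$ and $\xi_2=-\xi_1$, then \eqref{F2} equals
\begin{equation}\label{lead2}
\e^{j+1}\int_\Sigma\chi_1\chi_2\,j!\,(2\lambda)^{-j-1}m_j\,dS+O(\e^{j+2}).
\end{equation}
Together with Lemma \ref{lem:forms}, this shows that $F''(f)$ has a smooth kernel if and only if $m$ is flat on $\Gamma_1$.

For the rest of the section we assume that $m$ is not flat on $\Gamma_1$ for some $f$. Let $k$ be the largest integer such that $m=O(t^k)$ on $\Gamma_1$ for \emph{all} $f\in\U$. By \eqref{lead2}, for every $f$,
\begin{equation}\label{mk}
m=m_kt^k+O(t^{k+1}),\qquad\wt m=m_kt^k+O(t^{k+1})
\end{equation}
with the same function $m_k$.

As in \cite{LU,NSU}, we factor $L=(-\p_t+\Lambda+\varrho)(\p_t+\Lambda)$. The first order symbol $\Lambda$ is found recursively from
\[
\Lambda^2+\varrho\Lambda-\p_t\Lambda=Q ,
\]
and its leading part is $\lambda$. The first factor is injective on series \eqref{layer}, so $\p_tv=-\Lambda v$. Let $\wt\Lambda$ and $\Lambda'$ be the corresponding symbols for $\wt L$ and $L^T$. All three have the same principal symbol. We also need the polynomials
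\[
r_j(t,\lambda)=\sum_{i=0}^j\frac{j!}{(i+1)!}\,t^{i+1}(2\lambda)^{i-j-1},
\]
which satisfy $(2\lambda-\p_t)\p_tr_j=t^j$ and $r_j|_{t=0}=0$.

Define $S$ by
\[
\p_tS=[S,\wt\Lambda]-(\Lambda-\wt\Lambda)(1+S),\qquad S|_{t=0}=0 .
\]
Then $S\in\mathcal A$, and $v=(1+S)\wt v$ by uniqueness of \eqref{layer}. If $Q-\wt Q$ is not flat, its leading part is $2\alpha\cdot\xi\,t^{s-1}+\beta t^{s-2}$ for some $s\ge1$, with $\beta=0$ if $s=1$. Subtracting the equations for $\Lambda$ and $\wt\Lambda$ shows that this is $2\lambda-\p_t$ applied to the leading part of $\Lambda-\wt\Lambda$. Hence $S$ has weight $s$ and
\begin{equation}\label{S}
S_{[s]}=-2\alpha\cdot\xi\,r_{s-1}-\beta r_{s-2}.
\end{equation}
This symbol depends on $\xi$ wherever $(\alpha,\beta)\ne0$.

Next let $R'$ be the symbol of order at most $-1$ solving $-\p_tR'+R'\Lambda+(\Lambda'+\varrho)R'=-m$. Define $R$ by
\[
\p_tR=R\Lambda-\Lambda'R+R',\qquad R|_{t=0}=0 .
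\]
Then $R$ has order at most $-1$, its leading part is $-m_kr_k$, and $\zeta=Rv$. In particular $\p_t\zeta|_{t=0}=Hh$, where $H=\p_tR|_{t=0}$ has principal symbol $-m_kk!(2\lambda)^{-k-1}$. Since $M$ is a first order operator,
\[
M\zeta=Kv\qquad\text{for some }K\in\mathcal A .
\]

\subsection{A key lemma}
Identify a Euclidean plane with $\C$ and write $\xi=\lambda\omega$, $|\omega|=1$. A \emph{model symbol} is a finite linear combination of monomials $t^j\lambda^{-\ell}\omega^\tau$, with $j,\ell\ge0$ and $\tau\in\Z$, all of the same weight $j+\ell$. A \emph{triangle} is a triple of pairwise nonparallel vectors with $\xi_1+\xi_2+\xi_3=0$ and $\lambda_1+\lambda_2+\lambda_3=1$. On triangles we define
\[
\{Y\}=\sum_i\int_0^\infty Y(t,\xi_i)e^{-t}\,dt,\qquad
\{X,S\}=\sum_{i\ne j}\int_0^\infty X(t,\xi_i)S(t,\xi_j)e^{-t}\,dt .
\]

\begin{lemma}\label{lem:key}
Let $X,S,Y$ be model symbols.
\begin{enumerate}
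\item[(i)] If $\{Y\}=0$ on all triangles, then $Y=0$.
\item[(ii)] Let $X$ and $S$ both depend on $\xi$. Assume that $S$ is independent of $\omega$, or that
\[
X=X^0(t,\lambda)+(\alpha'\cdot\xi)\,t^jr_k,\qquad S=S^0(t,\lambda)+(\alpha\cdot\xi)\,r_{s-1}
\]
with $\alpha,\alpha'\in\C^2$. Then $\{X,S\}+\{Y\}$ does not vanish on all triangles.
\end{enumerate}
\end{lemma}

\begin{proof}
Solving $\sum\lambda_i\omega_i=\sum\lambda_i/\omega_i=0$ and $\sum\lambda_i=1$ gives
\begin{equation}\label{xi}
x_1:=\frac1{\lambda_1}=-\frac{(\omega_1-\omega_2)(\omega_1-\omega_3)}{\omega_1(\omega_2+\omega_3)},
\end{equation}
and cyclically for $x_2,x_3$. The directions of triangles fill an open subset of the torus. So an identity on triangles is an identity of rational functions of $(\omega_1,\omega_2,\omega_3)\in\C^3$. It splits into homogeneous components, and each $x_i$ has degree zero.

The component of $\{Y\}$ of degree $\tau$ is $\sum_iP(x_i)\omega_i^\tau$ for a polynomial $P$. Only $x_1$ has a pole along $\omega_2+\omega_3=0$. Thus
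\begin{equation}\label{const}
\text{if $\textstyle\sum_iP(x_i)\omega_i^\tau$ has no pole along $\omega_2+\omega_3=0$, then $P$ is constant.}
\end{equation}
If the sum vanishes, then $P=0$. Distinct monomials of $Y$ give distinct monomials $x^\ell\omega^\tau$, so (i) follows.

For (ii), suppose that $\{X,S\}+\{Y\}=0$. By changing $Y$ we may remove the terms of $X$ and $S$ that are independent of $\xi$. Taking the component of highest degree, we may then assume that $X$ contains only one power $\omega^\tau$ and $S$ only one power $\omega^{\tau'}$. Let $\lambda^{-\ell}$ and $\lambda^{-\ell'}$ be their most singular powers of $\lambda$. Neither $(\ell,\tau)$ nor $(\ell',\tau')$ is $(0,0)$.

Put $(\omega_1,\omega_2,\omega_3)=(1/\sigma,1,\eta)$. By \eqref{xi}, the functions $-\sigma x_1$, $x_2$ and $-\eta x_3$ are power series in $(\sigma,\eta)$ with constant term $1$. Call a monomial in $\sigma,\eta$ \emph{mixed} if both of its exponents are negative. The expansion of $\{Y\}$ has no mixed monomial. In $\{X,S\}$ they can come only from the indices $\{i,j\}=\{1,3\}$. These two terms are
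\[
\sigma^{-\ell-\tau}\eta^{-\ell'+\tau'}(C_0+\cdots)\qquad\text{and}\qquad\sigma^{-\ell'-\tau'}\eta^{-\ell+\tau}(C_0+\cdots),
\]
with the same constant $C_0\neq0$, where the dots are power series without constant term.

If the two displayed monomials coincide, their coefficients add. Otherwise, one that is not a multiple of the other survives in the sum. If a mixed one is a multiple of the other, then the other is mixed and survives. Hence neither can be mixed. This means that $\tau$ and $\tau'$ are nonzero and have the same sign, and that $\ell\le|\tau|$ and $\ell'\le|\tau'|$. This is a contradiction if $S$ is independent of $\omega$.

In the remaining case we may assume, after a reflection, that $\tau=\tau'=1$. Up to constant factors, $X=\lambda\omega t^jr_k$ and $S=\lambda\omega r_{s-1}$, with $k=\ell\le1$ and $s-1=\ell'\le1$. These have positive coefficients. Put $e_2=\sum_{i<j}\omega_i\omega_j$ and $p_2=\sum_i\omega_i^2$. From \eqref{xi} and $\sum_i(x_i\omega_i)^{-1}=0$ we get
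\[
\sum_{i\ne j}x_i\omega_i\omega_j=e_2-p_2,\qquad\sum_{i\neq j}x_i\omega_i\,x_j\omega_j=0 .
\]
Therefore $\{X,S\}=C_1e_2+C_2(e_2-p_2)$ with $C_1>0$ and $C_2\ge0$. By \eqref{const}, $\{Y\}$ is a constant multiple of $p_2$. This contradicts $C_1+C_2>0$.
\end{proof}

\subsection{The Taylor series of the linearized operator}
Fix $f$ and work on an open subset of $\Gamma_1$ where $m_k\ne0$. We shrink this set whenever necessary, so that each of the finitely many leading parts and coefficients mentioned below is either identically zero or nowhere zero. Since $m=Mw$, the operator $M$ has a finite weight $\kappa\ge-1$. Its leading part is
\[
M_0=t^\kappa(c_1t\p_t+t\,c'\cdot\xi+c_0),\qquad c_0=0\text{ if }\kappa=-1 .
\]
Hence $K$ has weight at least $\kappa+k+2$, and
\begin{equation}\label{K}
K_{[\kappa+k+2]}=-m_ke^{\lambda t}M_0(r_ke^{-\lambda t}).
\end{equation}

For a function $\psi(y)$, let $w_\psi$ be the formal power series in $t$ solving $L^Tw_\psi=0$ with $w_\psi=0$ and $\p_tw_\psi=\psi$ at $t=0$. The map $\psi\mapsto w_\psi$ is a symbol with leading part $\sinh(\lambda t)/\lambda$. Consequently
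\[
Mw_\psi=\sum_jt^jE_j\psi ,
\]
where $E_j$ is a differential operator of order at most $j-\kappa-1$. The part of $\sum t^jE_j$ of weight $\kappa+1$ is
\begin{equation}\label{E}
M_0\frac{\sinh\lambda t}{\lambda}=(c_1+c_0)t^{\kappa+1}+c'\cdot\xi\,t^{\kappa+2}+\frac{3c_1+c_0}6\lambda^2t^{\kappa+3}+\cdots .
\end{equation}
At least one of the three displayed terms is nonzero.

The next lemma uses that $k$ is minimal over all $f$. By \eqref{mk} it holds for both pairs.

\begin{lemma}\label{lem:K}
\begin{enumerate}
\item[(i)] We have $g=O(t^k)$ and $K=t^kE_kH+O(t^{k+1})$. The symbol $E_kH$ is nonzero, and its order lies between $-k-1$ and $-1$.
\item[(ii)] The symbol \eqref{K} depends on $\xi$. In particular it is the leading part of $K$.
\item[(iii)] If \eqref{K} is $O(t^{k+1})$, then $\kappa=k-2$ and $c'=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $L^T\zeta=O(t^k)$, we have $\zeta=w_{Hh}+O(t^{k+2})$. So
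\[
M\zeta=\sum_{j\le k}t^jE_jHh+O(t^{k+1}).
\]
For $j\le k$ the order of $E_jH$ is at most $j-k-1<0$. As $m=O(t^k)$ for all $f$, \eqref{mdot} gives $gv+M\zeta=O(t^k)$ as a formal series. Suppose that $j<k$ is the first index for which $E_j$ or the Taylor coefficient $g_j$ is nonzero. Then $g_j+E_jH=0$. Comparing orders gives $g_j=0$, and the ellipticity of $H$ gives $E_j=0$. So there is no such index. Also $E_k\ne0$, because $m_k=E_k(\p_tw|_{t=0})$. This proves (i). Note that $k\ge\kappa+1$.

Since $r_ke^{-\lambda t}=k!(2\lambda)^{-k-1}\sinh(\lambda t)/\lambda+O(t^{k+2})$, the symbol \eqref{K} equals
\begin{equation}\label{K2}
-m_kk!(2\lambda)^{-k-1}e^{\lambda t}M_0\frac{\sinh\lambda t}{\lambda}+O(t^{\kappa+k+2}).
\end{equation}
If $c'\ne0$, the odd part of \eqref{K} in $\xi$ is nonzero. If $c_1+c_0\ne0$, its coefficient of $t^{\kappa+1}$ is a nonzero multiple of $\lambda^{-k-1}$. Otherwise $c_0=-c_1\neq0$, so $\kappa\ge0$ and $E_{\kappa+1}=0$. Then $k\ge\kappa+2\ge2$, and the coefficient of $t^{\kappa+3}$ is a nonzero multiple of $\lambda^{1-k}$. This proves (ii).

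Let $t^j$ be the first power occurring in \eqref{E}, so that $j\le\kappa+3$. Under the hypothesis of (iii), \eqref{K2} shows that $j>k$. If $k=\kappa+1$, then $c_1+c_0=E_k\ne0$ and $j=k$, which is excluded. Hence $k=\kappa+2$ and $j=\kappa+3$, and this forces $c'=0$.
\end{proof}

\begin{proposition}\label{prop:jets}
In the normal gauge, the coefficients of $L-\wt L$ are flat at every point of $\Gamma_1$ where $m_k\ne0$.
\end{proposition}

\begin{proof}
Suppose not. Then we may work on an open set where $m_k\neq0$ and \eqref{S} is nowhere zero.

\medskip\noindent\textbf{Step 1: Expansion of the third differential.}
Take $\xi_1+\xi_2+\xi_3=0$. Let $\langle X_1,X_2,X_3\rangle$ be the sum of $\int(X_1\wt v_1)(X_2\wt v_2)(X_3\wt v_3)\,dx$ over the six permutations of $\wt v_1,\wt v_2,\wt v_3$. Insert $v_i=(1+S)\wt v_i$ in \eqref{F3} and subtract the same formula for the second pair. With $K'=K(1+S)$ we obtain
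\begin{equation}\label{main}
\tfrac12\langle Y,1,1\rangle+\langle X,S,1\rangle+\langle Z,S,S\rangle=0,
\end{equation}
where
\[
Y=K'-\wt K+gS+\tfrac13(g-\wt g),\qquad X=K'+\tfrac12gS,\qquad Z=\tfrac12K'+\tfrac16gS .
\]

Let $d$ be the least of the weights of $K$, $\wt K$ and $gS$. The last two terms of \eqref{main} are $O(\e^{1+d+s})$. Apply \eqref{lead} and Lemma \ref{lem:key}(i) at each point $y$ and in each plane of covectors. This shows that $Y$ has weight at least $d+s$. Write $\equiv$ for equality modulo terms independent of $\xi$. From $Y_{[d]}=0$ we get
\begin{equation}\label{Xd}
(gS)_{[d]}\equiv\wt K_{[d]}-K_{[d]},\qquad X_{[d]}\equiv\tfrac12\big(K_{[d]}+\wt K_{[d]}\big).
\end{equation}

\medskip\noindent\textbf{Step 2: The first part of $X$ that depends on $\xi$.}
Let $e$ be the least weight for which $X_{[e]}$ depends on $\xi$. We claim that $e<d+s$, and that $X_{[e]}$ and $S_{[s]}$ have one of the forms in Lemma \ref{lem:key}(ii).

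If $X_{[d]}\not\equiv0$, then $e=d$. The second form applies, by \eqref{S}, \eqref{K} and \eqref{Xd}.

If $X_{[d]}\equiv0$, then \eqref{Xd} gives
\[
K_{[d]}\equiv-\wt K_{[d]}\equiv-\tfrac12(gS)_{[d]} .
\]
By the choice of $d$, one of these three is a leading part. It depends on $\xi$, by \eqref{S} or Lemma \ref{lem:K}(ii). So all three do, and $d=\kappa+k+2>k$. Since $gS=O(t^{k+1})$, also $K_{[d]}=O(t^{k+1})$. Lemma \ref{lem:K}(iii) now gives $d=2k$ and $c'=0$.

Thus $K_{[d]}$ is even in $\xi$, and so is $S_{[s]}$. Therefore $\alpha=0$, which implies $s\ge2$ and that $S_{[s]}$ depends on $\xi$ only through $\lambda$. By Lemma \ref{lem:K}(i), the coefficient of $t^k$ in $X$ is $E_kH$. Its principal symbol has negative degree, at least $-k-1$. Hence $e\le2k+1<d+s$, and the claim is proved.

\medskip\noindent\textbf{Step 3: The contradiction.}
Let $X^\flat$ be the sum of the parts of $X$ of weight less than $e$. It is a function of $(y,t)$, so $\langle X^\flat,S,1\rangle=\langle X^\flat S,1,1\rangle$. With $Y'=Y+2X^\flat S$, identity \eqref{main} becomes
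\[
\tfrac12\langle Y',1,1\rangle+\langle X-X^\flat,S,1\rangle+\langle Z,S,S\rangle=0 .
\]
The last term is $O(\e^{1+d+2s})$, and $d+2s>e+s$. As in Step 1, $Y'$ has weight at least $e+s$. By \eqref{lead}, the coefficient of $\e^{1+e+s}$ gives
\[
\{Y'_{[e+s]}\}+\{X_{[e]},S_{[s]}\}=0
\]
at each $y$ and for all triangles in every plane of covectors.

Choose $y$ where both $X_{[e]}$ and $S_{[s]}$ depend on $\xi$. They are real analytic in $\xi\ne0$ and $n-1\ge2$, so some pair of independent covectors is separated by both. On the plane spanned by this pair the identity contradicts Lemma \ref{lem:key}(ii).
\end{proof}

\section{Proof of Theorems \ref{thm:one} and \ref{thm:open}}\label{sec:proof}

We return to the original gauge. We use the following principle twice. Since $\U$ is convex, if two functions on $\U$ are holomorphic along complex lines and their product vanishes, then one of them vanishes identically.

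\subsection{Recovery of the flux on the input set}
Let $\Sigma\subset\Gamma_1$ be a patch on which not all nonlinear coefficients of $(A,q)$ are flat. Let $\varkappa\ge-1$ be the largest integer such that, on $\Sigma$ and for all $l\ge1$,
\[
A_l=t^{\varkappa+1}\hat A_l+O(t^{\varkappa+2}),\qquad q_{l+1}=t^\varkappa\hat q_{l+1}+O(t^{\varkappa+1}).
\]
Here $\hat q_{l+1}=0$ if $\varkappa=-1$. The coefficients in \eqref{var} are then
\[
b=t^{\varkappa+1}\hat b+O(t^{\varkappa+2}),\qquad c=t^\varkappa\hat c+O(t^{\varkappa+1}).
\]
With $z=f(y)$, formula \eqref{BC} gives
\begin{equation}\label{bc}
\begin{aligned}
\hat b&=\sum_{l\ge1}\frac{l(l+2)}2\,\hat A_lz^{l-1},\\
\hat c-i\hat b^\perp&=\sum_{l\ge1}lz^{l-1}\Big((l+1)\hat q_{l+1}-i\Big(1+\frac{l(\varkappa+2)}2\Big)\hat A_l^\perp\Big).
\end{aligned}
\end{equation}
Put $J=(\hat b^{\rm tan},\hat c-i\hat b^\perp)$. If the nonlinear coefficients are real, or if $\varkappa=-1$, then \eqref{bc} shows that
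\begin{equation}\label{J}
J\ne0\quad\text{for some }y\in\Sigma\text{ and some }f\in\U\text{ supported in }\Sigma .
\end{equation}

\begin{proposition}\label{prop:flux}
Under the hypotheses of Theorem \ref{thm:one}, let $F=\wt F$ on $\U$. There is a nonempty open set $\Sigma'\subset\Gamma_1$ such that, for all $f\in\U$ and $h\in C_c^\infty(\Gamma_1)$,
\begin{equation}\label{flux}
\nu\cdot(\nabla+ia)v=\nu\cdot(\nabla+i\wt a)\wt v\quad\text{on }\Sigma'.
\end{equation}
\end{proposition}

\begin{proof}
In case (b), $m$ is not flat on $\Gamma_1$ for some $f$, by Lemma \ref{lem:forms}. In case (a) we can choose $f$ such that $b^\perp\ne0$ on an open subset of $\Gamma_1$. On $\Gamma_1$ we have $m=2ib^\perp\p_tw$, so $k=0$ in this case.

In both cases choose a patch $\Sigma$ on which $m_k\ne0$ for one $f$. Then \eqref{J} holds; in case (a) this is because $\varkappa=-1$. By Proposition \ref{prop:jets} and the principle above, $L-\wt L$ is flat on $\Sigma$ in the normal gauge for every $f\in\U$.

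In particular, the gauge invariant quantities $da-d\wt a$ and $V-\wt V$ are flat on $\Sigma$ for every $f$. Here vector fields are identified with one-forms. Differentiate in $f$ and use \eqref{var}. We find that
\[
\mathcal Nv-\wt{\mathcal N}\wt v\ \text{ is flat on }\Sigma,\qquad\text{where }\mathcal Nv=\big(d(bv),\ b\cdot Dv+cv\big).
\]

Let $\gamma_1=\gamma_0/\wt\gamma_0$ be the quotient of the two normal gauge factors, and put $\Theta=v-\gamma_1\wt v$. Modulo flat functions,
\[
\mathcal N\Theta=(\wt{\mathcal N}-\mathcal N\gamma_1)\wt v .
\]
For the data \eqref{osc}, the functions $v$ and $\gamma_1\wt v$ have the same expansion \eqref{layer}. So the first order operator $\wt{\mathcal N}-\mathcal N\gamma_1$ annihilates the expansion of $\wt v$. If one of its components were not flat, it would have a nonzero leading part $t^j(c_1t\p_t+tc'\cdot\xi+c_0)$. This does not annihilate $e^{-\lambda t}$ for all $\xi$. Hence the operator is flat, and $\mathcal N\Theta$ is flat on $\Sigma$ for every $h$.

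We have $\Theta=t\phi+O(t^2)$, where $\phi$ is the right side of \eqref{flux} minus the left side. In the $dt\wedge dy$ components of $d(b\Theta)$, the coefficient of $t^{\varkappa+1}$ is $(\varkappa+2)\hat b^{\rm tan}\phi$. In $b\cdot D\Theta+c\Theta$ it is $(\hat c-i\hat b^\perp)\phi$. Thus $J\phi=0$ on $\Sigma$. Let $\Sigma'$ be the set where $J\ne0$ for the $f$ given by \eqref{J}. By the principle above, $\phi=0$ on $\Sigma'$ for all $f$ and $h$.
\end{proof}

\begin{remark}\label{rem:complex}
Reality of the coefficients was used only to obtain \eqref{J}. For complex coefficients, case (b) of Theorem \ref{thm:one} therefore remains valid unless, on the patch $\Sigma$ and for every $l\ge1$, both $\hat A_l^{\rm tan}$ and the bracket in \eqref{bc} vanish. For example, it is valid whenever $A$ is independent of $z$ near $\Gamma_1$. We do not decide the exceptional case.
\end{remark}

\subsection{Uniqueness result}

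\begin{proof}[Proof of Theorem \ref{thm:one}]
If $(\wt A,\wt q)=(A^\gamma,q^\gamma)$, then
\begin{equation}\label{gaugeDN}
\Lambda_{\wt A,\wt q}f=\gamma^{-1}\Lambda_{A,q}(\gamma f).
\end{equation}
This proves sufficiency.

Conversely, let $F=\wt F$. Apply Theorem A(i) to \eqref{flux} with $f=0$. It gives $\gamma$, equal to $1$ on $\Sigma'$, such that $(A^\gamma,q^\gamma)$ and $(\wt A,\wt q)$ have the same linear part.

Choose disjoint nonempty open sets $\Sigma_1,\Sigma_2\subset\Sigma'$, and let $f\in\U$ be supported in $\Sigma_1$. Use \eqref{flux} at the data $\tau f$ in the direction $h=f$, and integrate over $0\le\tau\le1$. Since $v=\wt v=0$ on $\Sigma_2$, we get $\p_\nu u_f=\p_\nu\wt u_f$ on $\Sigma_2$. So the DN maps of $(A^\gamma,q^\gamma)$ and $(\wt A,\wt q)$ agree on $\Sigma_2$ for inputs in $\Sigma_1$. By Theorem \ref{thm:known}(i) the two pairs are equal.

Let $w$ and $w'$ be defined by \eqref{w} for $L_0$ and the measures $\mu$ and $\gamma^{-1}\wt\mu$. By \eqref{F1} and \eqref{gaugeDN}, $\p_\nu w=\gamma\,\p_\nu w'$ on $\Gamma_1$. Unique continuation from $\Sigma'$ gives $w=w'$, and hence $\wt\mu=\gamma\mu$. Then $(\gamma-1)\p_\nu w=0$ on $\Gamma_1$, so $\gamma=1$ there.
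\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:open}]
Sufficiency follows from \eqref{gaugeDN}. For the converse, choose a patch $\Sigma\subset\Gamma_1$ on which the hypothesis still holds, so small that $\Gamma_2'=\Gamma_2\setminus\overline\Sigma$ is nonempty. We apply Theorem \ref{thm:one} with $\Sigma$ in place of $\Gamma_1$ and $\mu=\wt\mu=\delta_x$, for some $x\in\Gamma_2'$. Under (a) any $x$ will do.

In the real case we must find $x$ and $f$ for which $m$ is not flat on $\Sigma$. By \eqref{J} there is $f$ such that $M$ is not flat on $\Sigma$. The operators $E_j$ do not depend on $\mu$, and by \eqref{E} some $E_j$ is nonzero. Let $w_x$ be the function $w$ belonging to $\delta_x$. If $Mw_x$ were flat on $\Sigma$ for all $x\in\Gamma_2'$, then $E_j(\p_\nu w_x)=0$ for all these $x$. By \eqref{F1}, the solution of $Lv=0$ with boundary value $E_j^T\varphi$, $\varphi\in C_c^\infty(\Sigma)$, would have zero Cauchy data on $\Gamma_2'$. This forces $E_j^T\varphi=0$ for all $\varphi$, a contradiction.

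Thus $(\wt A,\wt q)=(A^\gamma,q^\gamma)$ with $\gamma=1$ on $\Sigma$. Let $\Lambda_0$ be the linearization of $\Lambda_{A,q}$ at zero. By \eqref{gaugeDN},
\[
\Lambda_0(\gamma h)=\gamma\Lambda_0h\quad\text{on }\Gamma_2,\qquad h\in C_c^\infty(\Gamma_1).
\]
For $h\neq0$, the function $\Lambda_0h$ vanishes on no open set disjoint from $\supp h$. Taking two such $h$ with disjoint supports in $\Sigma$, we get $\gamma=1$ on $\Gamma_2$. For general $h$, the solution with boundary value $(\gamma-1)h$ then has zero Cauchy data on $\Gamma_2$. Hence $\gamma=1$ on $\Gamma_1$.
\end{proof}

\appendix

\section{Well-posedness}\label{app:wp}

Since $p>n$, the space $W^{2,p}(\Omega)$ embeds in $C^1(\overline\Omega)$. The map
\[
u\mapsto\big(-\Delta u+D\cdot[B(x,u)]+C(x,u),\ u|_{\p\Omega}\big)
\]
is therefore holomorphic from a small ball of $W^{2,p}(\Omega)$ to $L^p(\Omega)\times W^{2-1/p,p}(\p\Omega)$. It maps $0$ to $0$. Its differential there is the Dirichlet problem for $L_0$, which is an isomorphism. The inverse function theorem gives a unique small solution $u_f$, holomorphic in $f$. For small $\delta$ the Dirichlet problem for $L$ is invertible as well; compare \cite[Appendix A]{LZ}.

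For a smooth pair and $f\in\U$, elliptic regularity bounds every $C^j(\overline\Omega)$ norm of $u_f$, locally uniformly on finite dimensional families of data. By Cauchy's formula, $u_f$ is holomorphic on such families with values in $C^\infty(\overline\Omega)$. By \eqref{w} and boundary regularity, the same holds for $w$ near $\Gamma_1$ when $\mu$ is supported outside $\Gamma_1$. This justifies the differentiations in $f$ used above.

\section{Examples of nonuniqueness}\label{app:ex}

\begin{proof}[Proof of Theorem \ref{thm:known}{\rm(ii)}]
Let $w_1,\dots,w_n$ be given by \eqref{w} for $L_0$ and the $n$ measures. Consider the system
\[
-B^*\cdot Dw_i+C^*w_i=0,\qquad 1\le i\le n,
\]
of $n$ linear equations in $n+1$ unknowns. On an interior ball where its rank is constant, it has a smooth, compactly supported solution $(B^*,C^*)\ne0$. By \eqref{BC}, the equation
\[
L_0u+D\cdot(B^*u^2)+C^*u^2=0
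\]
comes from a smooth pair with the given linear part. Its nonlinear term integrates to zero against each $w_i$. By \eqref{w}, it has the same $n$ measurements as $L_0u=0$.
\end{proof}

\medskip\noindent\textbf{A real nonlinearity that one receiver does not detect.}
Let $L_0=-\Delta$ and let $\mu\neq0$ be a positive measure supported outside $\Gamma_1$. Then $w<0$ in $\Omega$, and $w$ vanishes exactly to first order on $\Gamma_1$. Choose Cartesian coordinates with $\nu=(1,0,\dots,0)$ at a point $x_0\in\Gamma_1$. Let $\varphi=t^4\chi$, where $\chi$ is a real cutoff near $x_0$, and put
\[
A_1=w^{-3}(\p_2\varphi,-\p_1\varphi,0,\dots,0),\qquad A=zA_1,\qquad q=-z^3A_1\cdot A_1 .
\]
This pair is smooth and real, and $A_1(x_0)\ne0$. The nonlinear term of the equation is $\frac32D\cdot(A_1u^2)-\frac12(D\cdot A_1)u^2$. Its integral against $w$ is
\[
-\frac12\int_\Omega u^2w^{-2}\,D\cdot(w^3A_1)\,dx=0 .
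\]
So $F$ is the same as for the Laplace equation. Thus $\nu\cdot A_l$ cannot be replaced by $A_l$ in Theorem \ref{thm:one}(a), and the condition on $F''$ cannot be removed from (b).

\medskip\noindent\textbf{Linear equations and disjoint sets.}
This example is of the type found in \cite{DKN}. Let $\Omega=\{1<|x|<e\}$, with $\Gamma_1$ the inner sphere and $\Gamma_2$ the outer one. Let $A=0$ and $q=|x|^{-2}P(\log|x|)z$, where $P\ge0$ is smooth. On spherical harmonics of degree $j$, the partial DN map is a fixed multiple of $1/U(1)$, where
\[
U''=\big((j+n/2-1)^2+P\big)U,\qquad U(0)=0,\quad U'(0)=1 .
\]
Constancy of the Wronskian shows that $U(1)$ is unchanged when $P(\tau)$ is replaced by $P(1-\tau)$. If $P$ is not symmetric, the two potentials are not gauge equivalent. Hence Theorem \ref{thm:open} fails without a hypothesis on the nonlinearity.

\end{document}
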